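\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Generalized Gauss sums weighted by $L$-functions]
{Moments of generalized Gauss sums to an arbitrary modulus weighted by $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Wenpeng Zhang, now known for prime moduli, describes the $2m$-th moment of the generalized quadratic Gauss sums weighted by $|L(1,\chi)|$. We prove it for every modulus $q$ and for Gauss sums of every degree $k\geq2$, with relative error $O(q^{-1/k+\varepsilon})$, and we show that the exponent $1/k$ is best possible. For quadratic sums and $m\geq3$, the relative error is $O(B^{\omega(q)}q^{-1/2}\ln q)$ for every $B>m+1/m$, and for no $B<m$. For prime moduli we show that the factor $\ln p$ in the error terms of Bag and Barman for the sixth and eighth moments cannot be replaced by $o(\ln\ln p)$.
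\end{abstract}
\maketitle

\section{Introduction and statement of the results}
For integers $q\geq1$, $k\geq2$ and $n$ with $\gcd(n,q)=1$, and a Dirichlet character $\chi$ modulo $q$, the generalized Gauss sum of degree $k$ is
\[
G_k(n,\chi;q)=\sum_{a=1}^q\chi(a)e\left(\frac{na^k}{q}\right),\qquad e(y)=e^{2\pi iy}.
\]
We write $G=G_2$, and $\chi_0$ for the principal character. Let $r(a)$ be the Dirichlet coefficients of $\zeta(s)^{1/2}$, so that $r(p^\alpha)=4^{-\alpha}\binom{2\alpha}{\alpha}$, and put
\[
C_q=\sum_{\gcd(a,q)=1}\frac{r(a)^2}{a^2},\qquad C=C_1 .
\]
The following conjecture goes back to Zhang \cite{zhang}.
\begin{conjecture}\label{C1}
For every positive integer $m$, as $p\to\infty$ through the primes,
\[
\sum_{\chi\neq\chi_0}|G(n,\chi;p)|^{2m}\cdot|L(1,\chi)|\sim C\sum_{\chi\bmod p}|G(n,\chi;p)|^{2m}.
\]
\end{conjecture}
Zhang settled $m=1,2$, and $m=3$ for $p\equiv3\pmod4$. Bag and Barman \cite{BB} proved
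\begin{equation}\label{prime}
\sum_{\chi\neq\chi_0}|G(n,\chi;p)|^{2m}\cdot|L(1,\chi)|=\binom{2m-1}{m}\cdot C\cdot p^{m+1}+O(p^{m+1/2}\cdot\ln p)
\end{equation}
for $m=3$, $p\equiv1\pmod 4$, and for $m=4$. Bag, Rojas-Le\'on and Zhang treated $m=5$ in \cite{BRZ1} and all the unweighted moments in \cite{BRZ2}. Xi \cite{Xi} then proved the conjecture for all $m$ by means of Katz's hypergeometric sums. He works mainly with the closely related sums $\sum_a\chi(a+\overline a)$, for which he obtains the relative error $O(p^{-1/2}\ln p)$, and he also considers real $m$ and the weight $|L(1/2,\chi)|^2$.

All these results require a prime modulus. For odd square-full $q$ the unweighted moments were evaluated by Liu and Yang \cite{LY}. We know of no earlier treatment of the weighted moments for general $q$, and of no lower bound for the error terms. This paper supplies both.

For real $m>0$, put
\[
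M(n;q)=\sum_{\chi\bmod q}|G_k(n,\chi;q)|^{2m},\qquad \mu(\chi)=\frac{|G_k(n,\chi;q)|^{2m}}{M(n;q)}.
\]
Since $\sum_\chi|G_k(n,\chi;q)|^2=\varphi(q)^2>0$, this defines a probability measure $\mu$. Our arguments rest on two results about the character sum
\[
T(t,n;q)=\sum_{\chi\bmod q}\mu(\chi)\chi(t).
\]
Implied constants may depend on $k$, $m$, $\varepsilon$ and other fixed parameters, but never on $n$, $q$ or $t$. As usual, $\omega$ and $\Omega$ count prime factors without and with multiplicity.

\begin{theorem}\label{sum-1}
Let $k\geq2$ and $m>0$. There is $\theta=\theta(k,m)>0$ such that, for all $q$ and all $t$ coprime to $q$,
\[
T(t,n;q)\ll q^{\varepsilon}\left(\frac{\gcd(t^k-1,q)}{q}\right)^{\theta},\qquad \max_\chi\mu(\chi)\ll q^{-1+\varepsilon}.
\]
If $m$ is an integer, one can take $\theta=1/2$.
\end{theorem}

\begin{theorem}\label{sum-2}
Let $k=2$ and let $m$ be a positive integer. For an odd prime $p$ and $t\not\equiv0,\pm1\pmod p$ we have
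\[
\sqrt p\,|T(t,n;p)|\leq m+O(p^{-1/2}).
\]
For each $\kappa<m$ there is $\eta>0$ such that, for all large primes $p\equiv1\pmod4$, at least $\eta p$ integers $t\in[2,p-2]$ satisfy $\sqrt p\re T(t,1;p)\geq\kappa$.
\end{theorem}

Define the relative error $E(n;q)$ by
\[
\sum_{\chi\neq\chi_0}|G_k(n,\chi;q)|^{2m}\cdot|L(1,\chi)|=\bigl(C_q+E(n;q)\bigr)\sum_{\chi\bmod q}|G_k(n,\chi;q)|^{2m}.
\]
Note that $1\leq C_q\leq C$ and $C_p=C+O(p^{-2})$. Our first two main theorems extend Conjecture \ref{C1} to all moduli and all degrees.

\begin{theorem}\label{MT-1}
Let $k=2$, let $m$ be a positive integer, and let
\[
B>B_m:=\max\{m+1/m,\ 2\sqrt2\}.
\]
For every $q\geq2$ and every $n$ coprime to $q$,
\[
E(n;q)=O\bigl(B^{\omega(q)}\cdot q^{-1/2}\cdot\ln q\bigr).
\]
\end{theorem}

\begin{theorem}\label{MT-2}
Let $k\geq2$ and let $m$ be a positive integer. For every $q\geq2$ and every $n$ coprime to $q$,
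\[
E(n;q)=O(q^{-1/k+\varepsilon}).
\]
\end{theorem}

Bag \cite{Bag} studied $k=3$, $m\leq2$ for prime moduli. He concluded that the conjecture has no cubic analogue, and expected one for even $k$. By Theorem \ref{MT-2} the analogue holds for every $k$. (The extra constants $C_t$ in \cite{Bag} are $O(1/t)$, with $t$ a primitive cube root of unity modulo $p$, so they tend to $0$. The leading coefficient $3$ of the weighted fourth moment there becomes $5$ when the diagonal terms of the sum called $B_3$ are included.)

The next theorem shows that both exponents of $q$ are optimal, for every $m$.

\begin{theorem}\label{MT-3}
Let $m$ be a positive integer.
\begin{enumerate}
\item Let $k=2$ and $0<\kappa<m$. There is a sequence of squarefree $q\to\infty$ with $\omega(q)\sim\ln q/\ln\ln q$ such that
\[
\max_n E(n;q)>\kappa^{\omega(q)}\cdot q^{-1/2}.
\]
\item Let $k\geq3$ and $\varepsilon>0$. Then $\max_nE(n;q)>q^{-1/k-\varepsilon}$ for infinitely many $q$.
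\end{enumerate}
\end{theorem}

For $k=2$, Theorems \ref{MT-1} and \ref{MT-3} give
\[
\ln m\leq\limsup_{q\to\infty}\frac{\ln\bigl(\sqrt q\max_n|E(n;q)|\bigr)}{\ln q/\ln\ln q}\leq\ln B_m .
\]
Thus for $m\geq2$ no bound of the form $q^{-1/2}(\ln q)^{A}$ holds for all moduli. We do not determine the exact value of this upper limit.

For prime $q$, Theorem \ref{MT-1} gives back \eqref{prime}. In the range of $m$ covered by Bag and Barman, we prove that this formula is optimal up to the logarithm, and that the logarithm cannot simply be deleted.

\begin{theorem}\label{MT-4}
Let $m\in\{1,2,3,4\}$. For infinitely many primes $p\equiv1\pmod4$,
\[
\max_n\Bigl|\sum_{\chi\neq\chi_0}|G(n,\chi;p)|^{2m}\cdot|L(1,\chi)|-\binom{2m-1}{m}\cdot C\cdot p^{m+1}\Bigr|\gg p^{m+1/2}\cdot\ln\ln p .
\]
\end{theorem}

The proof uses the symmetric square $L$-functions of elliptic curves. It does not reach $m\geq5$, and it leaves the gap between $\ln\ln p$ and $\ln p$ open. Finally, if one asks only for some power saving, then $m$ may be any positive real number and $s=1$ may be moved anywhere to the right of the critical line.

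\begin{theorem}\label{MT-5}
Fix $k\geq2$, a real $m>0$, and $s\in\mathbb C$ with $\sigma=\re s>1/2$. There is $\delta>0$ such that, for every $q\geq2$ and every $n$ coprime to $q$,
\[
\sum_{\chi\neq\chi_0}|G_k(n,\chi;q)|^{2m}\cdot|L(s,\chi)|=\Bigl(\sum_{\gcd(a,q)=1}\frac{r(a)^2}{a^{2\sigma}}+O(q^{-\delta})\Bigr)M(n;q).
\]
\end{theorem}

\section{Proof of Theorems \ref{sum-1} and \ref{sum-2}}
For a character $\psi$ modulo a prime $p$, let $g(\psi)=p^{-1/2}\sum_{x=1}^{p-1}\psi(x)e(x/p)$. We denote the Legendre symbol by $\rho$. As in \cite{Xi}, the input at prime moduli is the following theorem of Katz.

\begin{lemma}\cite[8.2 and Theorem 8.4.2]{ESDE}\label{katz}
Let $\chi_1,\dots,\chi_j$ and $\chi'_1,\dots,\chi'_j$ be two lists of characters modulo $p$ with no common member. The function
\[
H(u)=-\frac{\sqrt p}{p-1}\sum_{\psi\bmod p}\overline\psi(u)\prod_{i=1}^jg(\psi\chi_i)\overline{g(\psi\chi_i')}\qquad(u\in\mathbb F_p^\times)
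\]
satisfies $|H(u)|\leq j$. It is the trace function of a tame hypergeometric sheaf which, on $\mathbb G_m\setminus\{1\}$, is lisse of rank $j$, geometrically irreducible and pure of weight $0$. The local monodromy at $1$ is a pseudoreflection of determinant $\prod\chi_i'/\chi_i$. If all $\chi_i$ are trivial, the local monodromy at $0$ is a single unipotent Jordan block.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{sum-1}]
Write $q=\prod q_i$ as a product of coprime prime powers, and $n/q\equiv\sum n_i/q_i\pmod1$. The Chinese remainder theorem gives $G_k(n,\chi;q)=\prod G_k(n_i,\chi_i;q_i)$ for $\chi=\prod\chi_i$. Hence $\mu$ is a product measure and
\begin{equation}\label{mult}
T(t,n;q)=\prod_iT(t,n_i;q_i).
\end{equation}
It is therefore enough to prove both estimates, without the factor $q^\varepsilon$, for $q=p^\alpha$. Put $d=\gcd(k,p-1)$.

First let $q=p$. We may suppose that $p$ is large. Expanding $e(na^k/p)$ in multiplicative characters gives $G_k(n,\chi;p)=\sqrt p\sum_{\psi^k=\chi}\overline\psi(n)g(\psi)$. So $|G_k|\leq k\sqrt p$, and
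\begin{equation}\label{torus}
\sum_\chi\chi(t)|G_k(n,\chi;p)|^{2m}=\frac{p^m}{d}\sum_\psi\psi(t^k)\Bigl|\sum_{\xi^d=\chi_0}\overline\xi(n)g(\psi\xi)\Bigr|^{2m}.
\end{equation}
For all but $d$ characters $\psi$, the point $z(\psi)=(\overline\xi(n)g(\psi\xi))_\xi$ lies on the torus $|z_\xi|=1$. The function $f(z)=|\sum z_\xi|^{2m}$ is invariant under simultaneous rotation of the coordinates. Its Fourier series therefore involves only monomials $z^h$ with $\sum h_\xi=0$. For such $h\neq0$, Lemma \ref{katz} gives
\[
\sum_{\psi^d\neq\chi_0}\psi(t^k)z(\psi)^h\ll\sqrt p\,\max_\xi|h_\xi| .
\]
If $m$ is an integer, $f$ is a trigonometric polynomial, and \eqref{torus} equals
\[
\frac{p^{m+1}}{d}\Bigl(\mathbf 1_{t^k\equiv1}\int f+O(p^{-\theta})\Bigr)
\]
with $\theta=1/2$. For real $m>0$, the function $f$ is H\"older continuous, so its Fej\'er mean of order $J$ differs from it by $O(J^{-c})$ for some $c>0$. The same formula then holds with error $O(J^{-c}+J^{k+1}p^{-1/2})$, and we take $J$ to be a small power of $p$. As $\int f>0$, both estimates follow.

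Now let $q=p^\alpha$ and $p^\nu\,\|\,k$. We have
\begin{equation}\label{square}
|G_k(n,\chi;q)|^2=\sum_{u\bmod q}\chi(u)S(n(u^k-1)),\qquad S(c)=\sum_{\substack{b\bmod q\\ p\nmid b}}e\left(\frac{cb^k}{q}\right).
\end{equation}
Suppose that $v_p(c)=\alpha-\beta$ with $\beta\geq2\nu+2$, and put $j=\beta-\nu-1$, so that $2j\geq\beta$. Replacing $b$ by $b(1+p^jx)$ multiplies the summand of $S(c)$ by $e(ckp^jb^kx/q)$, and $v_p(ckp^j)=\alpha-1$. Averaging over $x$ modulo $p$ shows that $S(c)=0$. Thus \eqref{square} involves only the subgroup
\[
U=\{u\in(\mathbb Z/q\mathbb Z)^\times: v_p(u^k-1)\geq\alpha-2\nu-1\},
\]
whose order is bounded in terms of $k$, and $\mu(\chi)$ depends only on the restriction of $\chi$ to $U$. It follows that
\begin{equation}\label{support}
\mu(\chi)\leq|U|/\varphi(q),\qquad T(t,n;q)=0\quad\text{for }t\notin U.
\end{equation}
Since $|T|\leq1$, this settles the primes dividing $k$.

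Finally let $p\nmid k$ and $\alpha\geq2$. Then $U$ consists of the elements $\zeta(1+p^{\alpha-1}x)$, where $x$ runs modulo $p$ and $\zeta$ runs over the $d$ solutions of $\zeta^k\equiv1\pmod q$. Writing $\chi(1+p^{\alpha-1}x)=e(lx/p)$, we obtain
\[
|G_k(n,\chi;q)|^2=q\sum_\zeta\chi(\zeta)\cdot\#\{b\in\mathbb F_p^\times:nkb^k=-l\}\in\{0,d^2q\}.
\]
Hence $\mu$ does not depend on $m$. Taking $m=1$ and using \eqref{square}, we find that $T(t,n;q)=S(n(\overline t^{\,k}-1))/\varphi(q)$. The classical bound for Gauss sums modulo $p$ now gives
\begin{equation}\label{power}
|T(t,n;p^\alpha)|\leq\frac{(d-1)\sqrt p+1}{p-1}\qquad\text{if }v_p(t^k-1)=\alpha-1 .
\end{equation}
Together with \eqref{support}, this proves the theorem.
\end{proof}

If $t^k\equiv1\pmod q$, the substitution $a\mapsto at$ shows that $\chi(t)=1$ on the support of $\mu$. So for integral $m$ we have also shown the following. There is $B_0\geq1$ such that, for all $p\nmid kt$ and $\alpha\geq1$,
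\begin{equation}\label{local}
\begin{cases}
T(t,n;p^\alpha)=1,&\text{if }v_p(t^k-1)\geq\alpha;\\
|T(t,n;p^\alpha)|\leq B_0\,p^{-1/2},&\text{if }v_p(t^k-1)=\alpha-1;\\
T(t,n;p^\alpha)=0,&\text{if }v_p(t^k-1)<\alpha-1.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{sum-2}]
Let $H_j$ and $\mathcal H_j$ be the function and the sheaf of Lemma \ref{katz} when all $\chi_i=\chi_0$ and all $\chi_i'=\rho$. In \eqref{torus}, for $\psi^2\neq\chi_0$, we use
\[
|1+z|^{2m}=\sum_{|j|\leq m}\binom{2m}{m+j}z^j,\qquad z=\rho(n)g(\psi)\overline{g(\psi\rho)}.
\]
The substitution $\psi\mapsto\psi\rho$ shows that $j$ and $-j$ contribute equally. We obtain the formula
\begin{equation}\label{unweighted}
M(n;p)=\binom{2m-1}{m}p^{m+1}+O(p^{m+1/2})
\end{equation}
of \cite{BRZ2}, and, for $t\not\equiv0,\pm1$,
\begin{equation}\label{TH}
\sqrt p\,T(t,n;p)=-\sum_{j=1}^mc_j\rho(n)^jH_j(\overline t^{\,2})+O(p^{-1/2}),\qquad c_j=2\binom{2m}{m+j}\Big/\binom{2m}{m}.
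\end{equation}
The identity $2j\binom{2m}{m+j}=(m+j)\binom{2m}{m+j}-(m+j+1)\binom{2m}{m+j+1}$ gives $\sum_jjc_j=m$. As $|H_j|\leq j$, the first assertion follows.

Let $p\equiv1\pmod4$. Then $g(\psi)\overline{g(\psi\rho)}=p^{-1/2}\sum_x\psi(x)\rho(x-1)$, so that
\begin{equation}\label{Hj}
H_j(u)=-p^{(1-j)/2}\sum_{x_1\cdots x_j=u}\rho(x_1-1)\cdots\rho(x_j-1).
\end{equation}
In the same way the traces of $\mathcal H_j$ are real over every finite extension of $\mathbb F_p$. Hence $\mathcal H_j$ is self-dual, and its arithmetic monodromy group preserves an orthogonal or a symplectic form. For odd $j$ the form is orthogonal. For even $j$ it is symplectic, since an orthogonal group contains no unipotent pseudoreflection. Put $\Gamma_j=\mathrm O_j$ or $\mathrm{Sp}_j$ accordingly.

The identity component of the geometric monodromy group of $\mathcal H_j$ is semisimple, by purity. It contains a single unipotent Jordan block, so it acts irreducibly. An irreducible semisimple Lie algebra normalized by a pseudoreflection is $\mathfrak{sl}_j$, $\mathfrak{so}_j$ or $\mathfrak{sp}_j$; see \cite[Theorems 1.4 and 1.5]{ESDE}. Thus this identity component is $\Gamma_j^0$. By Katz's determinant formula \cite[Theorem 8.12.2]{ESDE}, Frobenius at $u\neq0,1$ acts on $\det\mathcal H_j$ by
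\[
p^{-j(2j-1)/2}\cdot p^{j(j-1)/2}(-\sqrt p)^{j^2}\rho(1-u)^j=H_1(u)^j,
\]
and likewise over extensions. So $\det\mathcal H_j\cong\mathcal H_1$ for odd $j$.

Let $\mathcal G$ be the pull-back of $\bigoplus_{j\leq m}\mathcal H_j$ by $t\mapsto t^2$. Its arithmetic monodromy group lies in
\[
\Gamma=\Bigl\{(g_j)\in\prod_{j\leq m}\Gamma_j:\ \det g_j=g_1\text{ for all odd }j\Bigr\}.
\]
We claim that its geometric monodromy group is all of $\Gamma$. The Lie algebra of that group surjects onto each simple algebra $\mathrm{Lie}\,\Gamma_j$, $2\leq j\leq m$. These algebras are pairwise non-isomorphic, apart from the pairs $j\in\{2,3\}$ and $j\in\{4,5\}$. The square of a generator of the local monodromy at $t=1$ is trivial for odd $j$, and is a non-trivial unipotent for even $j$. Its logarithm shows that, for these two pairs also, the image of the Lie algebra is not the graph of an isomorphism. By the Goursat--Ribet lemma the Lie algebra is the full product. Finally, $\Gamma$ has two components, distinguished by $g_1$, and the sheaf with trace $-\rho(t^2-1)$ is geometrically non-trivial. This proves the claim.

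The sheaf $\mathcal G$ is tame with at most four singular points, and $\Gamma$ does not depend on $p$. By Deligne's equidistribution theorem \cite[Chapter 3]{GKM}, the Frobenius classes of $\mathcal G$ become equidistributed in a maximal compact subgroup of $\Gamma$ as $p\to\infty$. This subgroup contains the central element $(-I,\dots,-I)$, at which the continuous class function $-\sum c_j\operatorname{tr}g_j$ equals $m$. The function therefore exceeds $(\kappa+m)/2$ on an open set of positive measure. Now \eqref{TH} gives the second assertion.
\end{proof}

\section{Proof of Theorems \ref{MT-1}, \ref{MT-2}, and \ref{MT-5}}
Following Zhang \cite{zhang}, we approximate $L(1,\chi)^{1/2}$ by a Dirichlet series. For $X\geq3$ put $R(a)=r(a)e^{-a/X}/a$. Since $e^{-a/X}\ll a^{-1/\ln X}$, we have
\begin{equation}\label{mass}
\sum_{a\geq1}R(a)\ll\zeta(1+1/\ln X)^{1/2}\ll\sqrt{\ln X}.
\end{equation}
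We interpret $T(a\overline b,n;q)$ as $0$ when $\gcd(ab,q)>1$. We need two lemmas.

\begin{lemma}\label{explicit}
For $0<\varepsilon<1$ there is $A\geq1$ such that, for all $q\geq1$ and $X\geq(3q)^A$,
\[
E(n;q)=\sum_{a\neq b}R(a)R(b)\,T(a\overline b,n;q)+O(q^{-1+\varepsilon}\ln X).
\]
\end{lemma}
\begin{proof}
Put $\delta=\varepsilon/20$, $A=3/\delta$ and $D(\chi)=\sum_aR(a)\chi(a)$. Call $\chi$ good if $\chi\neq\chi_0$ and $L(s,\chi)$ has no zero with $\re s\geq1-\delta$, $|\im s|\leq2q$. By \cite[Theorem 12.1]{Mont}, the $L$-functions modulo $q$ have in total $O((qV)^{3\delta}\ln^{14}qV)$ zeros with $\re s\geq1-\delta$, $|\im s|\leq V$, for $V\geq2$. So only $O(q^{\varepsilon/2})$ characters are not good, and by Theorem \ref{sum-1} they have measure $O(q^{-1+\varepsilon})$. For these we use $|D(\chi)|^2\ll\ln X$ and, if $\chi\neq\chi_0$, $L(1,\chi)\ll\ln X$.

For good $\chi$, start from
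\[
D(\chi)=\frac1{2\pi i}\int_{\re z=1/\ln X}L(1+z,\chi)^{1/2}\,\Gamma(z)X^z\,dz
\]
and move the part $|\im z|\leq2q$ of the contour to $\re z=-\delta$. The bound $L(1+z,\chi)\ll q(1+|z|)$ gives $D(\chi)=L(1,\chi)^{1/2}+O(qX^{-\delta}+qe^{-q})$. Hence $|D(\chi)|^2=|L(1,\chi)|+O(1/q)$, and
\[
\sum_{\chi\neq\chi_0}\mu(\chi)|L(1,\chi)|=\sum_{\chi}\mu(\chi)|D(\chi)|^2+O(q^{-1+\varepsilon}\ln X).
\]
On expanding the square, the terms $a=b$ contribute $C_q+O(X^{-1}\ln X)$.
\end{proof}

\begin{lemma}\label{sieve}
Uniformly for $d\geq1$, $c\in\mathbb Z$ and $X\geq3$,
\[
\sum_{\substack{a\geq d/2\\ a\equiv c\ (\mathrm{mod}\ d)}}R(a)\ll\frac{\sqrt{\ln X}}{\varphi(d)}.
\]
\end{lemma}
\begin{proof}
Let $Y\geq1$, and let $\mathcal S$ be a set of primes $\ell\leq Y$ not dividing $d$. By the upper bound sieve \cite[Section 3.2]{MV}, the number of $a\leq Yd$ with $a\equiv c\pmod d$ and no prime factor in $\mathcal S$ is $O(Y\prod_{\ell\in\mathcal S}(1-1/\ell))$. Average this over all such sets $\mathcal S$. A given $a$ is counted for a proportion at least $2^{-\omega(a)}\geq r(a)$ of them, so
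\[
\sum_{\substack{a\leq Yd\\ a\equiv c\ (\mathrm{mod}\ d)}}r(a)\ll Y\prod_{\ell\leq Y,\ \ell\nmid d}\Bigl(1-\frac1{2\ell}\Bigr)\ll\frac{Yd}{\varphi(d)\sqrt{\ln2Y}}.
\]
The range $2^{i-1}d\leq a\leq2^id$ thus contributes $O(\varphi(d)^{-1}(i+1)^{-1/2}e^{-2^{i-1}/X})$ to our sum. It remains to sum over $i\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT-1}]
For $p^\alpha\,\|\,q$ and $h\in\mathbb Z$ define
\[
F_p(h)=\begin{cases}
m+\dfrac pm\mathbf 1_{p\mid h},&\text{if $p>2$, $\alpha=1$};\\[6pt]
\sqrt2+\dfrac{p^{\alpha-1}}{\sqrt2}\mathbf 1_{p^{\alpha-1}\mid h}+\dfrac{p^\alpha}{\sqrt2}\mathbf 1_{p^\alpha\mid h},&\text{if $p>2$, $\alpha\geq2$};\\[6pt]
1+2^\alpha\mathbf 1_{v_2(h)\geq\alpha-4},&\text{if $p=2$}.
\end{cases}
\]
Let $p\nmid ab$. If $p$ is odd, it divides at most one of $a\pm b$. If $p=2$, one of $a\pm b$ is $2$ modulo $4$. Hence Theorem \ref{sum-2}, \eqref{support}, \eqref{power} and the bound $|T|\leq1$ give, in every case and for every $n'$ coprime to $p$,
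\[
p^{\alpha/2}|T(a\overline b,n';p^\alpha)|\leq\bigl(1+O(p^{-1/2})\bigr)\sqrt{F_p(a-b)F_p(a+b)}.
\]
Put $F=\prod_{p\mid q}F_p$. By \eqref{mult},
\[
\sqrt q\,|T(a\overline b,n;q)|\leq\bigl(F(a-b)+F(a+b)\bigr)\prod_{p\mid q}\bigl(1+O(p^{-1/2})\bigr).
\]
Multiplying out, we can write $F(h)=\sum_{d\mid q}f(d)\mathbf 1_{d\mid h}$, where $f(d)\geq0$ and
\[
\sum_{d\mid q}\frac{f(d)}{\varphi(d)}\ll\prod_{p\mid q}\bigl(B_m+O(1/p)\bigr).
\]
Apply Lemma \ref{explicit} with $\varepsilon=1/4$ and $X=(3q)^A$. By symmetry it suffices to bound the terms with $a>b$. For these, $d\mid a\pm b$ forces $a\geq d/2$, so Lemma \ref{sieve} and \eqref{mass} give
\[
\sum_{a>b,\ d\mid a\pm b}R(a)R(b)\ll\frac{\ln q}{\varphi(d)}.
\]
Therefore $E(n;q)\ll q^{-1/2}\ln q\prod_{p\mid q}(B_m+O(p^{-1/2}))$. All but a bounded number of the factors are less than $B$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT-2}]
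With the same $X$, Lemma \ref{explicit} and Theorem \ref{sum-1} give
\[
E(n;q)\ll q^{-1/2}+q^{-1/2+\varepsilon}\sum_{d\mid q}d^{1/2}\sum_{\gcd(b,q)=1}R(b)\sum_{a>b,\ d\mid a^k-b^k}R(a).
\]
In the inner sum $a>d^{1/k}$, and $a$ lies in one of at most $2k^{\omega(d)}$ classes modulo $d$. Each class contributes $O(d^{-1/k}+d^{-1}\ln X)$. Since $d^{1/2-1/k}\leq q^{1/2-1/k}$, the result follows from \eqref{mass} and the divisor bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT-5}]
Let $1\leq Y\leq\sqrt q$ and $D(\chi)=\sum_{a\leq Y}r(a)\chi(a)a^{-s}$. The P\'olya--Vinogradov inequality and the identity $r*r=1$ give, for $\chi\neq\chi_0$,
\[
L(s,\chi)-D(\chi)^2=\sum_{Y<a\leq q}\gamma_a\chi(a)a^{-s}+O(q^{1/2-\sigma}\ln q),
\]
where the $\gamma_a\in[0,1]$ do not depend on $\chi$. By orthogonality and the bound $\mu(\chi)\ll q^{-1+\varepsilon}$, the mean square of this sum with respect to $\mu$ is $O(q^\varepsilon Y^{1-2\sigma})$. Moreover, Theorem \ref{sum-1} gives
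\[
\sum_{\chi\neq\chi_0}\mu(\chi)|D(\chi)|^2=\sum_{\gcd(a,q)=1}\frac{r(a)^2}{a^{2\sigma}}+O\bigl(Y^{1-2\sigma}+q^\varepsilon Y^2(Y^k/q)^\theta+q^{-1+\varepsilon}Y^2\bigr).
\]
We conclude by taking $Y$ to be a small fixed power of $q$, and then $\varepsilon$ small enough.
\end{proof}

\section{Proof of Theorem \ref{MT-3} and Theorem \ref{MT-4}}
For a lower bound we must rule out cancellation in the series of Lemma \ref{explicit}. For composite moduli we average over the divisors of a fixed integer, with weights that make every term non-negative. This is a Riesz product argument, in the spirit of the resonance method \cite{Sound}. Put $E^*(d)=\max_nE(n;d)$ and $\lambda=1/B_0$, with $B_0$ as in \eqref{local}.

\begin{lemma}\label{riesz}
Let $Q\geq2$ be coprime to $k$. For $p^\alpha\,\|\,Q$ put
\[
K_p(t)=1+\sum_{\beta=1}^{\alpha}(\lambda\sqrt p)^\beta\re T(t,1;p^\beta).
\]
Then, for every integer $t$ with $2\leq t\leq Q$,
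\[
\sum_{d\mid Q}\lambda^{\Omega(d)}\sqrt d\,E^*(d)\geq\frac{r(t)}{3t}\prod_{p\mid Q}K_p(t)-O\Bigl(\ln Q\sum_{d\mid Q}d^{-1/4}\Bigr).
\]
\end{lemma}
\begin{proof}
By \eqref{local}, at most one term of $K_p$ is negative, and its absolute value is at most the preceding term. So $K_p\geq0$ everywhere.

For $d\mid Q$, average $E(n;d)$ over the $n$ given by $n/d\equiv\sum_{p^\beta\|d}\pm p^{-\beta}\pmod1$, with all choices of signs. We have $G_k(-n,\overline\chi;q)=\overline{G_k(n,\chi;q)}$, so changing the sign of $n$ conjugates $T$. By \eqref{mult}, the average of $T(a\overline b,n;d)$ is therefore $\prod_{p^\beta\|d}\re T(a\overline b,1;p^\beta)$. Apply Lemma \ref{explicit} with $\varepsilon=1/4$ and the same $X=(3Q)^A$ for all $d$. The left side of the lemma is then at least
\[
\sum_{a\neq b}R(a)R(b)\prod_{p\mid Q}K_p(a\overline b)-O\Bigl(\ln Q\sum_{d\mid Q}d^{-1/4}\Bigr).
\]
We keep only the term $(a,b)=(t,1)$.
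\end{proof}

\begin{proof}[Proof of Theorem \ref{MT-3}]
Since $r(p^\alpha)\geq1/(2\alpha+1)$, we have $r(t)\gg t^{-\varepsilon}$.

(1) Fix $\kappa'$ with $\kappa<\kappa'<m$, and let $y$ be large. By Theorem \ref{sum-2} and the pigeonhole principle, there are an integer $t\in[2,2y]$ and $N\gg y/\ln y$ primes $p\in(y,2y]$ with $\sqrt p\re T(t,1;p)\geq\kappa'$. Let $Q$ be their product. Lemma \ref{riesz} gives
\begin{equation}\label{big}
\sum_{d\mid Q}\lambda^{\omega(d)}\sqrt d\,E^*(d)\geq\frac{(1+\lambda\kappa')^N}{y^2}-O\bigl(y(1+y^{-1/4})^N\bigr)\geq\frac{(1+\lambda\kappa')^N}{2y^2}.
\end{equation}
By Theorem \ref{MT-1}, the divisors with $\omega(d)<cN$ contribute $O(y\sum_{j<cN}\binom NjB^j)$. This is $O((1+\lambda\kappa)^N)$ if the constant $c>0$ is small enough. The divisors with $\sqrt d\,E^*(d)\leq\kappa^{\omega(d)}$ contribute at most $(1+\lambda\kappa)^N$. Both amounts are negligible compared with \eqref{big}.

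Hence some $d\mid Q$ has $\omega(d)\geq cN$ and $\sqrt d\,E^*(d)>\kappa^{\omega(d)}$. As $y\to\infty$ we have $\ln d\sim\omega(d)\ln y$ and $\ln\ln d\sim\ln y$, which proves (1).

(2) Let $z\geq k$ be a large integer, $t=z!$ and $Q=t^k-1$. All prime factors of $Q$ exceed $z$, so $\gcd(Q,k)=1$ and $\Omega(Q)=o(\ln Q)$. By \eqref{local}, $\prod_pK_p(t)\geq\lambda^{\Omega(Q)}\sqrt Q$. Since $1/2-1/k>0$, Lemma \ref{riesz} and the divisor bound produce $d\mid Q$ with
\[
\sqrt d\,E^*(d)\geq Q^{1/2-1/k-o(1)}\geq d^{1/2-1/k-o(1)}.
\]
The first inequality also forces $d\to\infty$ as $z\to\infty$.
\end{proof}

For prime moduli we follow the classical construction of large values of $L(1,\chi)$, choosing $p$ so that all small integers are quadratic residues. The rest of the series is controlled on average over $p$.

\begin{proof}[Proof of Theorem \ref{MT-4}]
For $p\equiv1\pmod4$, let $n_p$ be a quadratic non-residue and put
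\[
\Delta(p)=\tfrac14\sqrt p\,\bigl(E(1;p)-E(n_p;p)\bigr).
\]
By \eqref{unweighted}, it suffices to show that $\Delta(p)\gg\ln\ln p$ infinitely often. The even values of $j$ in \eqref{TH} cancel in this difference. As $m\leq4$, only $j=1$ and $j=3$ remain, with $c_1>0$ (and $c_3=0$ if $m\leq2$).

\emph{Step 1: an automorphic expression for $\Delta(p)$.}
For $u\neq0,1$ in $\mathbb F_p$, Ahlgren, Ono and Penniston \cite[Theorem 2.1]{AOP} proved that
\[
\sum_{x_1,x_2}\rho\bigl(x_1x_2(x_1+1)(x_2+1)(x_1-ux_2)\bigr)=\rho(1-u)\bigl(a_p(\mathcal E_u)^2-p\bigr),
\]
where $a_p$ is the trace of Frobenius and
\[
\mathcal E_u:\ y_1^2=(x_1-1)\Bigl(x_1^2-\frac1{1-u}\Bigr),\qquad j(\mathcal E_u)=\frac{64(4-u)^3}{u^2}.
\]
The double sum equals $-pH_3(u)$, as one sees by substituting $(-x_1,-1/x_2,ux_2/x_1)$ for the variables in \eqref{Hj}.

For integers $a>b\geq1$, consider $\mathcal E_u$ over $\mathbb Q$ with $u=b^2/a^2$. It has good reduction outside $2ab(a^2-b^2)$. Let $\xi_{a,b}$ be the primitive character, possibly trivial, attached to $\mathbb Q(\sqrt{a^2-b^2})$, and put $\pi_{a,b}=\mathrm{Sym}^2\mathcal E_u\otimes\xi_{a,b}$. By \cite{BCDT,GJ}, this is a cuspidal automorphic representation of $\mathrm{GL}_3$ over $\mathbb Q$, unless $\mathcal E_u$ has complex multiplication. Its coefficient at a good prime is $\lambda_{a,b}(p)=\xi_{a,b}(p)(a_p(\mathcal E_u)^2/p-1)$.

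Let $x$ be large, $x\leq p\leq2x$, and $X=(6x)^A$, with $A$ from Lemma \ref{explicit} for $\varepsilon=1/4$. In that lemma, the terms with $a\equiv\pm b\pmod p$ do not depend on $n$. Also \eqref{Hj} gives $H_j(t^2)=H_j(\overline t^{\,2})$. Hence \eqref{TH} and \eqref{mass} yield
\begin{equation}\label{Delta}
\Delta(p)=\sum_{\substack{b<a\leq X^2\\ p\nmid ab(a^2-b^2)}}R(a)R(b)\bigl(c_1\xi_{a,b}(p)+c_3\lambda_{a,b}(p)\bigr)+o(1).
\end{equation}
Only finitely many ratios $a/b$ give complex multiplication, and the pairs with these ratios have $\sum R(a)R(b)=O(1)$. We delete their terms $\lambda_{a,b}(p)$, at the cost of $O(1)$ in \eqref{Delta}.

\emph{Step 2: averaging over $p$.}
Put $y=(\ln x)^{1/3}$, and let $P$ be $8$ times the product of the odd primes up to $y$. Thus $P=\exp(O(y))$. Fix a smooth $W\geq0$ supported in $[1,2]$ with $\int W=1$, and consider
\[
\mathcal D=\sum_{p\equiv1\ (\mathrm{mod}\ P)}W(p/x)\Delta(p)\ln p .
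\]
By the Brun--Titchmarsh inequality, the same sum without $\Delta(p)$ is $O(x/\varphi(P))$. We insert \eqref{Delta} and detect the congruence with characters $\psi$ modulo $P$. For each pair $(a,b)$, the condition $p\nmid ab(a^2-b^2)$ excludes $O(1)$ primes, and dropping it costs $O(\ln^2x)$ in total. We are led to the sums
\[
\Theta(\pi)=\sum_pW(p/x)\lambda_\pi(p)\ln p,\qquad \pi=\xi_{a,b}\psi\quad\text{or}\quad\pi=\pi_{a,b}\otimes\psi,
\]
where characters are replaced by the primitive characters inducing them.

These $\pi$ satisfy the Ramanujan bound and have bounded archimedean parameters. If $a\leq2Z$ and $Z\geq P$, their conductors are at most $Z^K$, with $K$ absolute. Suppose that $L(s,\pi)$ has no zero with $\re s>1-\delta$, $|\im s|\leq V$, where $\delta\leq1/2$ and $V\geq2$. The explicit formula and the usual count of zeros \cite[Chapter 5]{IK} then give
\begin{equation}\label{PNT}
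\Theta(\pi)=x\,\mathbf 1_{\pi\text{ trivial}}+O\bigl(x(x^{-\delta}+V^{-1})\ln x\bigr).
\end{equation}
In all cases $\Theta(\pi)\ll x$. We split the pairs at $a=Z_0:=\exp(\sqrt{\ln x})$.

\emph{Step 3: the pairs with $a\leq Z_0$.}
By the standard zero-free region \cite[Theorem 5.42]{IK}, we may take $V=Z_0$ and $\delta\gg1/\sqrt{\ln x}$ in \eqref{PNT}, unless there is an exceptional real zero. Cusp forms on $\mathrm{GL}_3$ have no such zero \cite{HR,Banks}.

For Dirichlet characters we choose $x$ as in \cite{Maier}. By Page's theorem, for some $c_0>0$ the real primitive characters of conductor at most $Y$ have between them at most one real zero $\beta>1-c_0/\ln Y$. If $\beta>1-c_0/(2\ln Y)$, increase $Y$ until equality holds. This gives arbitrarily large $Y$ for which no such zero exceeds $1-c_0/(2\ln Y)$, and we define $x$ by $Z_0^K=Y$. By \eqref{mass}, the errors from \eqref{PNT} then contribute $O(x\exp(-c\sqrt{\ln x}))$ to $\mathcal D$, for some $c>0$.

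\emph{Step 4: the pairs with $Z<a\leq2Z$, where $Z_0\leq Z\leq X^2$.}
We use the zero density estimate of Thorner and Zaman \cite{TZ}. For an absolute constant $K'$, the cuspidal $L$-functions of degree $1$ or $3$ over $\mathbb Q$ with analytic conductor at most $Y$ have in total $O((YV)^{K'\delta})$ zeros with $\re s>1-\delta$, $|\im s|\leq V$. Taking $V=Z$ and $\delta$ a small absolute constant, we see that \eqref{PNT} holds for all but $O(Z^{1/10})$ of our $\pi$.

Fix such an exceptional $\pi$, together with $b$ and $\psi$. We count the corresponding $a$. If $\pi=\xi_{a,b}\psi$, the squarefree part $D$ of $a^2-b^2$ is determined. The squarefree part of $a-b$ divides $2bD$, so there are $O(Z^{1/2+\varepsilon})$ values of $a$.

If $\pi=\pi_{a,b}\otimes\psi$, let $\ell$ be a prime with $\ell\mid a$ and $\ell\nmid2b$. Then $j(\mathcal E_u)=64(4a^2-b^2)^3/(a^2b^4)$ is not integral at $\ell$. So the reduction is potentially multiplicative, and every twist of the symmetric square is ramified at $\ell$. Thus $a$ is composed of primes dividing $2b$ or the conductor of $\pi$, which leaves $O(Z^\varepsilon)$ values.

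For each $\psi$, the exceptional pairs therefore have $\sum R(a)R(b)\ll Z^{-1/3}$. Summing over dyadic $Z$, we find that the errors in this range are also $O(x\exp(-c\sqrt{\ln x}))$.

\emph{Step 5: conclusion.}
The errors of Steps 3 and 4 are $o(x/P)$. A main term occurs in \eqref{PNT}, for one $\psi$, exactly when the conductor of $\xi_{a,b}$ divides $P$. All main terms are non-negative, and every pair with $b<a\leq y/2$ has one. Since $r*r=1$, we have $(\sum_{a\leq y/2}r(a)/a)^2\geq\ln(y/2)$. Hence
\[
\mathcal D\geq\frac{x}{\varphi(P)}\Bigl(c_1\sum_{b<a\leq y/2}R(a)R(b)-O(1)\Bigr)\gg\frac{x\ln y}{\varphi(P)}.
\]
So some prime $p\equiv1\pmod P$ in $[x,2x]$ has $\Delta(p)\gg\ln y\gg\ln\ln p$. As $x$ can be taken arbitrarily large, the theorem follows.
\end{proof}

\end{document}
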